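\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{obs}[theorem]{Observation}

\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\sav}{\mathrm{sav}}
\newcommand{\cQ}{\mathcal{Q}}

\title{Partitioning Vectors into Quadruples:\\ A Short Analysis of the Matching-Based Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that $4k$ nonnegative vectors are to be divided into groups of four, where a group costs the sum of its coordinate-wise maxima. Ficker, Erlebach, Mihal\'ak and Spieksma proved that two rounds of minimum-cost perfect matching have worst-case ratio exactly $\frac32$ for this problem. We give a short proof with no case analysis. The $6k$ pairs lying inside optimal groups can be divided into two feasible solutions for the first round and two for the second, and an inequality in four numbers then gives the bound. The same method yields short proofs for the special cases studied by those authors. In the one case that they left open, it shows that the ratio is $\frac{23}{18}$.
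\end{abstract}

\section{Introduction}

An instance of \emph{Partitioning Vectors into Quadruples} (PQ) is a collection $V$ of $4k$ nonnegative vectors of equal dimension; repeated vectors count as different elements. A \emph{quad} $Q$ is a set of four elements of $V$. Its cost, $\cost(Q)$, is obtained by taking the largest of its four entries in each coordinate and adding these maxima. We seek a partition of $V$ into $k$ quads of least total cost.

Ficker, Erlebach, Mihal\'ak and Spieksma~\cite{FEMS} introduced this problem, showed that it is NP-hard, and studied the following algorithm~$A$. Its first phase computes a minimum-cost perfect matching $M$ in the complete graph $G$ on $V$, where a pair costs the sum of its coordinate-wise maxima. Its second phase computes a minimum-cost perfect matching $M'$ in the complete graph $G'$ whose nodes are the $2k$ pairs of $M$, where an edge has the cost of the quad formed by its two ends. These $k$ quads are the output. Both phases take polynomial time~\cite{Edmonds}.

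The main theorem of~\cite{FEMS} is that $A$ has worst-case ratio $\frac32$. We give a simpler proof, based on one observation: the two phases together save at least half of the total pairwise overlap inside the optimal quads.

Section~\ref{sec:prelim} fixes the notation and lists the results. Upper bounds are proved in Section~\ref{sec:upper}, instances attaining them are given in Section~\ref{sec:lower}, and Section~\ref{sec:conclusion} concludes. The whole proof of the main theorem consists of Sections~\ref{sec:notation}, \ref{sec:ubPQ} and~\ref{sec:lbPQ}.

\subsection{Terminology and related literature}

We write $A(I)$ for the cost of the output on an instance $I$, and $\OPT(I)$ for the optimum. The \emph{worst-case ratio} of $A$ is the least $\alpha$ such that $A(I)\le\alpha\cdot\OPT(I)$ for every instance and every choice of the minimum-cost matchings $M$ and $M'$.

The only earlier proof known to us is that of Ficker et al.~\cite{FEMS}. It reduces to $\{0,1\}$-vectors and treats three types of optimal quads separately, according to how many pairs of $M$ they contain. It builds two auxiliary graphs and uses ``good partitions'' to reroute Euler tours. For the hardest type of quad it takes the best of six bounds, and estimates the result by a computation over the sixteen possible patterns of a coordinate.

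We take two ideas from that proof. One is to measure savings instead of costs. The other is that a closed walk along pairs of $M$, passing twice through each optimal quad that it visits, has even length and so gives two matchings for the second phase. Our simplification is that this walk need not be steered. However it pairs up a quad, the other two pairings remain available to the first phase, and counting all three gives a single symmetric bound for every quad. On $\{0,1\}$-vectors this bound agrees with the one that~\cite{FEMS} reaches at the end of its hardest case. Three of our four bad instances are also from~\cite{FEMS}.

The merging of cycles in Lemma~\ref{lem:key} is a classical device from the theory of Euler tours. In particular, the possibility of forbidding one pairing per quad is essentially the $4$-regular case of a theorem of Kotzig~\cite{Kotzig}. Averaging over perfect matchings inside optimal clusters is familiar from maximum-weight partitioning; see Feo and Khellaf~\cite{FK} and, for clusters of size three and four, Feo, Goldschmidt and Khellaf~\cite{FGK}. Hassin and Rubinstein~\cite{HR} use two successive matchings to pack paths on four nodes, and Monnot and Toulouse~\cite{MT} analyze that algorithm further. Our proofs of the ratios do not rely on any result from these papers.

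\section{Preliminaries}
\label{sec:prelim}

\subsection{About problem PQ: special cases}

The following nested special cases, all with $\{0,1\}$-vectors, are defined in~\cite{FEMS}.
\begin{itemize}
\item PQ$(\#1\in\{1,2\})$: every vector has one or two ones.
\item PQ$(\#1=2)$: every vector has two ones. We then regard the coordinates as the nodes, and the vectors as the edges, of a loopless multigraph $F$, and we discard isolated nodes. A quad costs the number of nodes that its edges touch.
\item PQ$(\#1=2,\text{ distinct})$: the graph $F$ is simple.
\item PQ$(\#1=2,\text{ distinct, connected})$: the graph $F$ is simple and connected.
\end{itemize}

\subsection{About algorithm $A$: notation and properties}
\label{sec:notation}

Let $|v|$ be the sum of the entries of $v$, and let $u\vee v$ be the coordinate-wise maximum of $u$ and $v$. The \emph{savings} of a pair are
\[
\sav(u,v)=|u|+|v|-|u\vee v|=\sum_\ell\min(u_\ell,v_\ell).
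\]
For $v\in V$, let $\bar v$ be the coordinate-wise maximum of $v$ and its partner in $M$. The edge of $G'$ between the pair containing $u$ and the pair containing $v$ is assigned the savings $\sav(\bar u,\bar v)$. The savings of a matching, in $G$ or in $G'$, are the sum of the savings of its edges.

In each phase, the cost and the savings of a perfect matching add up to a constant, namely $\sum_{v\in V}|v|$ in the first phase and the cost of $M$ in the second. Hence $M$ and $M'$ have maximum savings among the perfect matchings of $G$ and $G'$, respectively, and
\begin{equation}
\label{eq:A}
A(I)=\sum_{v\in V}|v|-\sav(M)-\sav(M').
\end{equation}

Fix an optimal partition $\cQ$. A \emph{split} of a quad is a partition of it into two pairs. There are three splits, and each of the six pairs in the quad occurs in exactly one of them. Choosing one split of every $Q\in\cQ$ gives a perfect matching of $G$, which we call a \emph{splitting}.

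\subsection{Our results}

\begin{theorem}[Ficker et al.~\cite{FEMS}]
\label{thm:main}
The worst-case ratio of $A$ equals $\frac32$, both for PQ and for PQ$(\#1\in\{1,2\})$.
\end{theorem}

\begin{theorem}
\label{thm:special}
The worst-case ratio of $A$ equals $\frac43$ for PQ$(\#1=2)$, equals $\frac{23}{18}$ for PQ$(\#1=2$, distinct$)$, and equals $\frac54$ for PQ$(\#1=2$, distinct, connected$)$.
\end{theorem}

The values $\frac43$ and $\frac54$ in Theorem~\ref{thm:special} are due to~\cite{FEMS}. For the middle case, that paper shows that the ratio lies between $\frac54$ and $\frac{13}{10}$. Table~\ref{tab:results} shows where each bound is proved below.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l||c|l|l|}
\hline
Problem & Ratio & Upper bound & Lower bound\\
\hline
PQ and PQ$(\#1\in\{1,2\})$ & $3/2$ & Lemma~\ref{lem:PQ} & Section~\ref{sec:lbPQ}\\
PQ$(\#1=2)$ & $4/3$ & Lemma~\ref{lem:multi} & Section~\ref{sec:lbmulti}\\
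PQ$(\#1=2,\text{ distinct})$ & $23/18$ & Lemma~\ref{lem:simple} & Section~\ref{sec:lbsimple}\\
PQ$(\#1=2,\text{ distinct, connected})$ & $5/4$ & Lemma~\ref{lem:conn} & Section~\ref{sec:lbconn}\\
\hline
\end{tabular}
\caption{The exact worst-case ratios of algorithm $A$}
\label{tab:results}
\end{table}

\section{Upper bound proofs}
\label{sec:upper}

\subsection{Approximation analysis for PQ}
\label{sec:ubPQ}

The last sentence of the following lemma is needed only for the special cases.

\begin{lemma}
\label{lem:key}
There is a splitting $N$ with
\[
\sav(N)\le\sum_{\{u,v\}\in N}\sav(\bar u,\bar v)\le 2\,\sav(M').
\]
Such a splitting exists even if one split of every quad in $\cQ$ is forbidden.
\end{lemma}

\begin{proof}
The edges of $M$ and of a splitting $N$ form disjoint alternating cycles that cover $V$; a pair in both matchings counts as a cycle of length two. Among the splittings that use no forbidden split, choose $N$ with the fewest cycles.

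Suppose that the two pairs $\{u,u'\}$ and $\{v,v'\}$ of $N$ in some quad of $\cQ$ lie on different cycles. Deleting them leaves a $u$--$u'$ path and a $v$--$v'$ path. Each of the other two splits of the quad joins these paths into one cycle, and at least one of these splits is allowed. This contradicts the choice of $N$. So the node set of every cycle is a union of quads of $\cQ$, and its length is divisible by four.

Now contract the edges of $M$. The edges of $N$ become disjoint even cycles that cover the nodes of $G'$, where a cycle of length two is a doubled edge. Taking edges alternately around these cycles divides $N$ into two perfect matchings of $G'$, and each has savings at most $\sav(M')$. This proves the second inequality. The first holds because $\bar u\ge u$ and $\bar v\ge v$ in every coordinate.
\end{proof}

\begin{lemma}
\label{lem:PQ}
Every instance $I$ of PQ satisfies $A(I)\le\frac32\,\OPT(I)$.
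\end{lemma}

\begin{proof}
Let $\sigma_Q$ be the sum of $\sav(u,v)$ over the six pairs in $Q$, and take $N$ from Lemma~\ref{lem:key}. The splits that $N$ does not use form two more splittings $N_1$ and $N_2$. Neither saves more than $M$, so
\[
\sum_{Q\in\cQ}\sigma_Q=\sav(N_1)+\sav(N_2)+\sav(N)\le 2\,\sav(M)+2\,\sav(M').
\]
By~\eqref{eq:A},
\[
A(I)\le\sum_{Q\in\cQ}\Bigl(\,\sum_{v\in Q}|v|-\tfrac12\sigma_Q\Bigr).
\]
Consider a coordinate in which $Q$ has the entries $a\ge b\ge c\ge d\ge0$. It contributes $a$ to $\cost(Q)$, and it contributes
\[
a+b+c+d-\tfrac12(b+2c+3d)=a+\tfrac12(b-d)\le\tfrac32a
\]
to the term of $Q$ in the last sum. Summing over all coordinates and all $Q\in\cQ$ proves the lemma.
\end{proof}

\subsection{Approximation analysis for \texorpdfstring{PQ$(\#1=2)$}{PQ(\#1=2)}}

For $Q\in\cQ$, let $x_Q\ge y_Q\ge z_Q$ be the savings of its three splits. Apply Lemma~\ref{lem:key}, forbidding in each quad a split with savings $z_Q$. Let $g_Q$ be the sum of $\sav(\bar u,\bar v)$ over the two pairs $\{u,v\}$ of $N$ in $Q$. Since $M$ saves at least as much as any splitting, we obtain
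\begin{equation}
\label{eq:xy}
\sav(M)\ge\sum_{Q\in\cQ}x_Q,\qquad
\sav(M')\ge\frac12\sum_{Q\in\cQ}g_Q,\qquad
g_Q\ge y_Q.
\end{equation}

\begin{lemma}
\label{lem:multi}
Every instance $I$ of PQ$(\#1=2)$ satisfies $A(I)\le\frac43\,\OPT(I)$.
\end{lemma}

\begin{proof}
By \eqref{eq:A} and \eqref{eq:xy}, it suffices to show that $8-\frac12(2x_Q+y_Q)\le\frac43\cost(Q)$ for each $Q\in\cQ$. This is clear if $\cost(Q)\ge6$. For $\cost(Q)=2,3,4,5$, it follows once we show that $2x_Q+y_Q$ is at least $12,8,6,3$, respectively.

We have $\sigma_Q=x_Q+y_Q+z_Q=\sum_w\binom{d(w)}2$, where $d(w)$ is the degree of node $w$ in $Q$. The degrees sum to $8$, so convexity gives $\sigma_Q\ge12,7,4,3$ in the four cases. Furthermore, the integer $2x_Q+y_Q=\sigma_Q+(x_Q-z_Q)$ is at least $\sigma_Q$, and it exceeds $\sigma_Q$ if $\sigma_Q$ is not divisible by three. This gives the required bound unless $\cost(Q)=\sigma_Q=4$. In that case all degrees are two, so $Q$ is a $4$-cycle or consists of two disjoint double edges. Then $(x_Q,y_Q)$ is $(2,2)$ or $(4,0)$, and again $2x_Q+y_Q\ge6$.
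\end{proof}

\subsection{Approximation analysis for \texorpdfstring{PQ$(\#1=2,\text{ distinct})$}{PQ(\#1=2, distinct)}}

Now let $F$ be simple. Call a component of $F$ \emph{odd} if it has an odd number of edges, and let $t$ be the number of odd components. The next observation is a standard fact on edge decompositions (see, e.g.,~\cite{JRP}); we include the usual proof.

\begin{obs}
\label{obs:first}
The matching $M$ contains exactly $\lfloor m/2\rfloor$ pairs of adjacent edges from each component of $F$ with $m$ edges. Hence $\sav(M)=2k-t/2$.
\end{obs}

\begin{proof}
Two edges save $1$ if they are adjacent and $0$ otherwise. So it suffices to find $\lfloor m/2\rfloor$ disjoint pairs of adjacent edges in each component. Orient the component with as few nodes of odd in-degree as possible. There is at most one such node, since reversing every edge of an undirected path between two of them would reduce their number. Now pair up the edges entering each node. At most one edge is left over.
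\end{proof}

Combining Observation~\ref{obs:first} with \eqref{eq:A} and \eqref{eq:xy} gives
\begin{equation}
\label{eq:simple}
A(I)\le\frac t2+\sum_{Q\in\cQ}\Bigl(6-\frac{g_Q}2\Bigr).
\end{equation}
In a simple graph every quad costs at least $4$. A quad of cost $4$ is a $4$-cycle or a triangle with a pendant edge. Both have $y_Q=2$, so
\begin{equation}
\label{eq:four}
g_Q\ge2\quad\text{whenever }\cost(Q)=4.
\end{equation}

\begin{lemma}
\label{lem:simple}
Every instance $I$ of PQ$(\#1=2$, distinct$)$ satisfies $A(I)\le\frac{23}{18}\,\OPT(I)$.
\end{lemma}

\begin{proof}
Give each $Q\in\cQ$ the budget $b_Q=23\,\cost(Q)-108+9g_Q$. Inequality~\eqref{eq:simple} reads
\[
18\,A(I)\le23\,\OPT(I)+9t-\sum_{Q\in\cQ}b_Q,
\]
so we must show that $\sum_Qb_Q\ge9t$. Call the components of the graph formed by $Q$ its \emph{pieces}. Each quad pays its pieces out of its budget as follows.
\begin{itemize}
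\item If $Q$ is connected, then $b_Q\ge2$. This follows from \eqref{eq:four} for cost $4$, and is immediate for cost $5$. The only piece receives $2$.
\item If $Q$ is a forest with $j\ge2$ pieces, then $\cost(Q)=4+j$ and $b_Q\ge23j-16\ge9j$. Each piece receives $9$.
\item Otherwise $Q$ is a triangle plus a disjoint edge, of cost $5$. Every split pairs two edges of the triangle, so $g_Q\ge1$ and $b_Q\ge16$. The edge receives $9$ and the triangle receives $7$.

If the triangle is a whole component of $F$, it receives $9$ instead. This is affordable for the following reason. By Observation~\ref{obs:first}, two edges of the triangle form a pair of $M$, and this pair covers all three of its nodes. Any two edges $u,v$ of the triangle include one from this pair, so $\sav(\bar u,\bar v)\ge2$. Hence $g_Q\ge2$ and $b_Q\ge25$.
\end{itemize}
Every piece lies in one component of $F$, and an odd component contains a piece with an odd number of edges. Either this piece receives $9$, or it is a triangle that receives $7$ and the component contains another piece, which receives at least $2$. So every odd component receives at least $9$, as required.
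\end{proof}

\subsection{Approximation analysis for \texorpdfstring{PQ$(\#1=2,\text{ distinct, connected})$}{PQ(\#1=2, distinct, connected)}}

\begin{lemma}
\label{lem:conn}
Every instance $I$ of PQ$(\#1=2$, distinct, connected$)$ satisfies $A(I)\le\frac54\,\OPT(I)$.
\end{lemma}

\begin{proof}
Here $t=0$. By~\eqref{eq:four}, the term of $Q$ in~\eqref{eq:simple} is at most $5$ if $\cost(Q)=4$. It is at most $6$ if $\cost(Q)\ge5$. In both cases it is at most $\frac54\cost(Q)$.
\end{proof}

\section{Bad instances}
\label{sec:lower}

We denote a $\{0,1\}$-vector by the positions of its ones; for example, $12$ has ones in coordinates $1$ and $2$. The instance in Section~\ref{sec:lbsimple} is new, and the other three are from~\cite{FEMS}.

\subsection{An instance of \texorpdfstring{PQ$(\#1\in\{1,2\})$}{PQ(\#1 in \{1,2\})}}
\label{sec:lbPQ}

Take the vectors in the quads $\{1,2,12,12\}$ and $\{3,4,34,34\}$, so that $\OPT(I)\le4$. Each of the four coordinates holds three ones, and so contributes at most $1$ to the savings of a matching. The first phase may therefore choose
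\[
\{1,3\},\quad\{2,4\},\quad\{12,12\},\quad\{34,34\},
\]
with savings $4$. Any two of these pairs share at most one coordinate, so $\sav(M')\le2$. By~\eqref{eq:A}, $A(I)\ge12-4-2=6$. Together with Lemma~\ref{lem:PQ}, this proves Theorem~\ref{thm:main}.

\subsection{An instance of \texorpdfstring{PQ$(\#1=2)$}{PQ(\#1=2)}}
\label{sec:lbmulti}

Take the edges in the quads $\{12,12,13,23\}$ and $\{34,35,45,45\}$, so that $\OPT(I)\le6$. A node of degree $d$ contributes at most $\lfloor d/2\rfloor$ to the savings of a matching, and the degrees are $3,3,4,3,3$. The first phase may therefore choose
\[
\{12,12\},\quad\{13,34\},\quad\{23,35\},\quad\{45,45\},
\]
with savings $6$. Any two of these pairs share at most one node, so $A(I)\ge16-6-2=8$. The ratio is at least $\frac43$.

\subsection{An instance of \texorpdfstring{PQ$(\#1=2,\text{ distinct})$}{PQ(\#1=2, distinct)}}
\label{sec:lbsimple}

Let $B$ consist of the triangle $\{12,13,23\}$ and the $4$-cycle $\{14,45,56,16\}$. Let $F$ be the disjoint union of two copies of $B$ and two single edges, so that $k=4$ and $t=4$. Use each $4$-cycle as a quad, and complete each triangle to a quad with one of the single edges. This shows that $\OPT(I)\le4+4+5+5=18$.

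In each copy of $B$, form the pairs
\[
\{12,14\},\quad\{13,16\},\quad\{45,56\}.
\]
Pair the two copies of $23$ with each other, and likewise the two single edges. This matching has savings $6=2k-t/2$, so the first phase may choose it by Observation~\ref{obs:first}. Any two of its pairs share at most one node, and the pair of single edges shares no node with another pair. Thus $\sav(M')\le3$ and $A(I)\ge32-6-3=23$. The ratio is at least $\frac{23}{18}$.

\subsection{An instance of \texorpdfstring{PQ$(\#1=2,\text{ distinct, connected})$}{PQ(\#1=2, distinct, connected)}}
\label{sec:lbconn}

Take the edges in the quads $\{12,13,24,34\}$ and $\{45,46,57,67\}$, so that $\OPT(I)\le8$. By Observation~\ref{obs:first}, the first phase may choose
\[
\{12,13\},\quad\{24,45\},\quad\{34,46\},\quad\{57,67\},
\]
with savings $4$. Any two of these pairs share at most one node, so $A(I)\ge16-4-2=10$. The ratio is at least $\frac54$.

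The last three instances and Lemmas~\ref{lem:multi}, \ref{lem:simple} and~\ref{lem:conn} prove Theorem~\ref{thm:special}.

\section{Conclusion}
\label{sec:conclusion}

The ratio $\frac32$ comes from sharing the three splits of each optimal quad between the phases: two go to the first phase and one to the second. The only structural fact needed is Lemma~\ref{lem:key}, and the same lemma leads to the exact ratio in every special case considered in~\cite{FEMS}.

Ficker et al.\ also ask for the worst-case ratio of $s$ rounds of matching when the groups have size $2^s$. We do not answer that question. One way to approach it would be to extend Lemma~\ref{lem:key} to the later rounds.

\end{document}
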